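\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title{On tuples of $n$-congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kodaira dimension of every variety parametrising
$r$-tuples of $n$-congruent elliptic curves with $n \ge 7$ and $r \ge 3$.
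All but two are of general type. The exceptions are threefolds of Kodaira
dimension zero, of levels $7$ and $8$. We fibre them in elliptic K3
surfaces, and deduce that the triples of $7$-congruent elliptic curves over
$\Q$ are Zariski dense, and likewise for $8$-congruent curves. Granted the
Bombieri--Lang conjecture, this completes the list of pairs $(n,r)$ for
which the $r$-tuples of $n$-congruent elliptic curves over $\Q$ are
Zariski dense.
\end{abstract}

\maketitle

\section{Introduction}

An {\em $n$-congruence} between elliptic curves $E$ and $E'$ is a Galois
equivariant isomorphism $\psi : E[n] \to E'[n]$. Its {\em power} is the
unit $k$ mod $n$ for which the Weil pairings satisfy
$e_n(\psi P,\psi Q) = e_n(P,Q)^k$. A congruence of power $1$ is called
{\em direct}.

For $n \le 6$ the modular curve $X(n)$ has genus at most $1$, and an
elliptic curve over $\Q$ can be $n$-congruent to infinitely many others.
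For $n \ge 7$ Faltings' theorem rules this out. One may then vary all the
curves at once, and ask how many of them can move independently.

\medskip
\noindent
{\bf Question.} For which $n$ and $r$ is the set of points
$(j(E_1), \ldots, j(E_r))$, where $E_1, \ldots, E_r$ are mutually
$n$-congruent elliptic curves over $\Q$, Zariski dense in $\Aff^r$?
\medskip

The case $r=2$ concerns the modular diagonal quotient surfaces $Z(n,k)$,
whose Kodaira dimensions were found by Hermann~\cite{He} and by Kani and
Schanz~\cite{KS}. For each $n \le 12$ at least one of these surfaces is
rational or elliptic, and Fisher~\cite{Fmod} computed models over $\Q$ for
the elliptic ones. From $n=13$ onwards they are all of general type.
Fisher~\cite{F13} nevertheless found infinitely many non-isogenous
$13$-congruent pairs, by locating rational curves on the two surfaces of
level $13$.

Less is known when $r \ge 3$. Halberstadt and Kraus~\cite{HK} constructed
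infinitely many sextuples of $7$-congruent elliptic curves over $\Q$. In
the other direction, the work of Caporaso, Harris and Mazur~\cite{CHM}
shows that the Bombieri--Lang conjecture forces a negative answer to the
question when $n \ge 7$ and $r$ is large enough.

We find exactly where the answer changes. For $n \ge 7$ the varieties of
quadruples are always of general type, and so are the varieties of triples,
except those for direct congruences of levels $7$ and $8$. On these two
threefolds we prove unconditionally that the rational points are Zariski
dense. The result is about density only. It does not settle Fisher's
suggestion~\cite{F13} that $17$ is the largest prime admitting a
non-trivial congruence over $\Q$, and $13$ the largest admitting infinitely
many.

Our theorems are stated in Section~\ref{sec:res}. In
Section~\ref{sec:quot} we give a criterion for general type, based on the
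method of Reid~\cite{Re} and Tai~\cite{Ta} for extending pluricanonical
forms over quotient singularities. The two exceptions come from plane
quartics, and in Section~\ref{sec:78} we study the chords of these quartics
with a given cross-ratio. In Section~\ref{sec:K3} we use them to fibre the
threefolds in K3 surfaces. In Section~\ref{sec:pts} we produce the rational
points, by the multisection method of Bogomolov and Tschinkel~\cite{BT}.

\section{Statement of results}
\label{sec:res}

\subsection{The varieties $Z(n;\kk)$}
Let $\kk = (k_1, \ldots, k_r)$ be a tuple of units mod $n$. The variety
$Z(n;\kk)$, defined over $\Q$ in Section~\ref{sec:moduli}, parametrises
elliptic curves $E_1, \ldots, E_r$ with $n$-congruences from $E_1$ to
$E_i$ of power $k_i/k_1$. It has dimension $r$. Up to isomorphism it is
unchanged if we multiply one $k_i$ by a square, or all of them by the same
unit. We write
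\[ Z(n,k) = Z(n;1,k) \quad \text{ and } \quad Y(n) = Z(n;1,1,1). \]
We need the following part of \cite[Theorem 4]{KS}, in which $k$ is read
modulo squares.
\begin{equation}
\label{KS}
\parbox{0.82\textwidth}{\em The surfaces $Z(7,1)$ and $Z(8,1)$ are
rational. Every other $Z(n,k)$ with $n \ge 7$ has non-negative Kodaira
dimension, and is of general type if $n \ge 13$.}
\end{equation}

\begin{Theorem}
\label{thm:kod}
Let $n \ge 7$ and $r \ge 3$.
\begin{enumerate}
\item The variety $Z(n;\kk)$ is of general type, unless $r=3$,
$n \in \{7,8\}$ and $k_1,k_2,k_3$ are equal modulo squares.
\item The remaining threefolds $Y(7)$ and $Y(8)$ have Kodaira dimension
$0$. Each is birational to a family of K3 surfaces over a curve.
\end{enumerate}
\end{Theorem}

\subsection{Rational points}
Let $\Sigma(n,r) \subset \Aff^r(\Q)$ be the set of tuples of
$j$-invariants in the Question.

\begin{Theorem}
\label{thm:dense}
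Let $n = 7$ or $8$. The $\Q$-rational points of $Y(n)$ are Zariski dense.
In particular, for every non-zero polynomial $h \in \C[x,y,z]$ there are
directly $n$-congruent elliptic curves $E_1,E_2,E_3$ over $\Q$ with
\[ h(j(E_1),j(E_2),j(E_3)) \not= 0. \]
\end{Theorem}

Cyclic isogenies over $\Q$ have bounded degree \cite{Ma,Ke}, so the three
curves may be taken pairwise non-isogenous.

By the {\em Bombieri--Lang conjecture} we mean the statement that the
rational points on a positive-dimensional variety of general type over
$\Q$ are not Zariski dense. Proofs have very recently been announced by
Alp\"oge and a collaborator, and by OpenAI; see \cite[\S1.4]{Tu} and
\cite[\S1]{BMV}. We keep it as a hypothesis, and use it only in the second
part of the next result.

\begin{Corollary}
\label{cor}
Let $n,r \ge 2$.
\begin{enumerate}
\item The set $\Sigma(n,r)$ is Zariski dense in $\Aff^r$ if
\[ n \le 6, \quad \text{or} \quad r = 2 \text{ and } n \le 12,
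\quad \text{or} \quad r = 3 \text{ and } n \le 8. \]
\item Assume the Bombieri--Lang conjecture. Then these are the only such
cases. Moreover, for every $r$, the Zariski closure of $\Sigma(n,r)$ has
dimension at most $3$ if $n \ge 7$, at most $2$ if $n \ge 9$, and at most
$1$ if $n \ge 13$.
\end{enumerate}
\end{Corollary}

The cases with $n \le 6$ or $r=2$ were already known, and are included to
make the list complete.

\section{Quotients and pluricanonical forms}
\label{sec:quot}

Throughout this section $n \ge 7$ and $r \ge 2$.

\subsection{The moduli interpretation}
\label{sec:moduli}
We follow the conventions of \cite[\S3]{F13}. The non-cuspidal points of
the curve $X = X(n)$ over $\Q$ are the pairs $(E,\phi)$, with
$\phi : E[n] \to \mu_n \times \Z/n\Z$ a symplectic isomorphism. The Tate
curve gives a rational cusp $\infty$. The symplectic automorphisms of
$\mu_n \times \Z/n\Z$, modulo $\pm 1$, form a finite group scheme $G$ over
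$\Q$ acting faithfully on $X$. Over $\C$ it is $\SL_2(\Z/n\Z)/\{\pm 1\}$.

Put $\eps_k(\zeta,b) = (\zeta^k,b)$. We define $Z(n;\kk) = X^r/G$, where
$\gamma \in G$ acts on the $i$th factor as
$\eps_{k_i} \gamma \eps_{k_i}^{-1}$. The $j$-invariants give a finite map
$Z(n;\kk) \to (\PP^1)^r$.

\begin{Lemma}
\label{lem:moduli}
Every tuple of elliptic curves over $\Q$, with $n$-congruences from $E_1$
to $E_i$ of power $k_i/k_1$, gives a rational point on $Z(n;\kk)$. Every
rational point whose $j$-invariants avoid $0,1728,\infty$ arises in this
way.
\end{Lemma}

\begin{proof}
To give the $G$-orbit of a point $(E_i,\phi_i)_i$ is to give the curves
$E_i$ and the maps
$\psi_i = \phi_i^{-1} \eps_{k_i} \eps_{k_1}^{-1} \phi_1$, up to
isomorphism. This proves the first statement. For the second we may choose
the $E_i$ over $\Q$. Their only automorphisms are $\pm 1$, so Galois acts
on $\psi_i$ through a quadratic character. Twisting $E_i$ by this
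character makes $\psi_i$ a congruence.
\end{proof}

\subsection{A criterion for general type}
From here until Section~\ref{sec:pts} we work over $\C$. At each point of
$X$ we fix a local coordinate in which the (cyclic) stabiliser acts
linearly. This gives coordinates $z_1, \ldots, z_r$ at each $x \in X^r$.

\begin{Definition}
A {\em weight} at $x$ is a vector $a \in \Q_{>0}^r$ such that some element
of $G$ fixes $x$ and multiplies each $z_i$ by
$\exp(2\pi \sqrt{-1}\, a_i)$. We put $|a| = \sum a_i$. For a power series
$f$ we write $v_a(f)$ for the least degree of a monomial in $f$, where
$z_i$ has degree $a_i$. We extend $v_a$ to $\Q$-divisors by taking local
equations.
\end{Definition}

The next lemma is standard; compare \cite{Re,Ta}.

\begin{Lemma}
\label{lem:RT}
Let $s$ be a non-zero $G$-invariant regular $m$-canonical form on $X^r$,
with divisor $mD$. Then $s$ is regular on a resolution of $Z(n;\kk)$ if
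and only if
\begin{equation}
\label{ineq}
v_a(D) + |a| \ge 1
\end{equation}
for every weight $a$ at every point. This condition always holds if $m=1$.
\end{Lemma}

\begin{proof}
The action of $G$ is free outside a finite set. Near the image of a point
$x$ in this set, the quotient is the affine toric variety given by the
positive orthant and the lattice generated by the weights at $x$. The
weights are the lattice points in the interior of the orthant. There is a
toric resolution whose exceptional divisors correspond to primitive
weights, and any given primitive weight occurs in some such resolution.
Write
\[ s = f \cdot (z_1 \cdots z_r)^m
\left( \frac{dz_1}{z_1} \wedge \ldots \wedge \frac{dz_r}{z_r} \right)^m. \]
The last factor has a pole of order $m$ along every toric divisor. So $s$
has order $v_a(f) + m|a| - m$ along the divisor corresponding to a
primitive weight $a$. The inequality~\eqref{ineq} for $a$ implies it for
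all positive integer multiples of $a$, and the first statement follows. If
$m=1$ then the order is an integer greater than $-1$.
\end{proof}

For $I \subset \{1, \ldots, r\}$ we write $Z_I = Z(n;(k_i)_{i \in I})$.

\begin{Proposition}
\label{prop:two}
Suppose there are distinct subsets $I$ and $J$ of $\{1,\ldots,r\}$, each
of size at least $2$, such that $Z_I$ and $Z_J$ have non-negative Kodaira
dimension. Then $Z(n;\kk)$ is of general type.
\end{Proposition}

\begin{proof}
Let $K_i$ be the pull back to $X^r$ of the canonical class of the $i$th
factor. A pluricanonical form on a resolution of $Z_I$ gives an effective
$G$-invariant $\Q$-divisor $D_I \sim_\Q \sum_{i \in I} K_i$ on $X^r$.
If $a$ is a weight on $X^r$ then $(a_i)_{i \in I}$ is a weight on $X^I$.
So Lemma~\ref{lem:RT} shows that $v_a(D_I) \ge 1 - \sum_{i \in I} a_i$.
We define $D_J$ in the same way, and put
\[ D = (\tfrac12 - \eta)(D_I + D_J) \quad \text{ where } \quad
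\eta = 1/(4|G|). \]
Then $D \sim_\Q \sum c_i K_i$, where all $c_i < 1$. Since $I \not= J$, at
least one $c_i$ is less than $\frac12$. The entries of a weight are at
least $1/|G|$, and so
\[ v_a(D) + |a| \ge 1 - 2\eta + \sum (1-c_i) a_i
\ge 1 - 2 \eta + \frac{1}{2|G|} = 1. \]
By Lemma~\ref{lem:RT}, every invariant $m$-canonical form vanishing on
$mD$ is regular on a resolution of $Z(n;\kk)$. Since $X$ has genus at
least $2$, the class $K_{X^r} - D \sim_\Q \sum (1-c_i) K_i$ is ample. For
sufficiently divisible $m$ the dimension of the space of these invariant
forms therefore grows like $m^r$.
\end{proof}

\section{The modular curves $X(7)$ and $X(8)$}
\label{sec:78}

Except in the proofs of Theorem~\ref{thm:kod}(i) and Corollary~\ref{cor},
we now take $n \in \{7,8\}$ and put $d = n-6$. Then $X$ has genus $2d+1$,
and $G$ has order $168$ or $192$.

\subsection{Two plane quartics}
If $n=7$ we put $W = X$. If $n=8$ we let $W$ be the quotient of $X$ by the
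scalar matrix $3$. This is a central involution in $G$. It acts freely,
since it does not belong to the stabiliser of a point above $j = 0$,
$1728$ or $\infty$. In both cases $X \to W$ is an \'etale cover of degree
$d$, defined over $\Q$, and $W$ has genus $3$. We call the images of the
cusps of $X$ the cusps of $W$. There are $24/d$ of them. (The two curves
$W$ are the Klein and Fermat quartics, but we shall not need their
equations.)

\begin{Lemma}
\label{lem:quartic}
\begin{enumerate}
\item The curve $W$ is a smooth plane quartic. Its flexes are its cusps,
and the tangent line at a cusp has contact of order $d+2$.
\item Let $\omega_1,\omega_2,\omega_3$ be a basis for the regular
differentials on $W$, pulled back to $X$. Then
$\Omega = \det(\mathrm{pr}_j^*\, \omega_i)$ is a non-zero $G$-invariant
canonical form on $X^3$. In particular $Y(n)$ has non-negative Kodaira
dimension.
\end{enumerate}
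\end{Lemma}

\begin{proof}
(i) The cusps form one $G$-orbit on $W$, and every other orbit has at
least $32$ points. So there is no invariant set of $8$ points, and $W$ is
not hyperelliptic. The divisor of flexes is invariant, effective and of
degree $24$. It is therefore $d$ times the sum of the cusps.

(ii) By (i) the regular differentials on $W$ vanish at a cusp to orders
$0$, $1$ and $d+2$. An element of $G$ that multiplies the local coordinate
there by $\zeta \in \mu_n$ acts on these differentials with determinant
$\zeta^{1 + 2 + (d+3)} = \zeta^n = 1$. The stabilisers of the cusps
generate $G$, so $\Omega$ is invariant. Now apply Lemma~\ref{lem:RT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kod}(i)]
We find subsets as in Proposition~\ref{prop:two}. If $n \ge 9$ then
by~\eqref{KS} any two subsets of size $2$ will do. Let $n = 7$ or $8$. If
the $k_i$ are not all equal modulo squares then, since $r \ge 3$, there
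are at least two pairs $\{i,j\}$ for which $k_i/k_j$ is not a square.
Again~\eqref{KS} applies. If they are all equal modulo squares and
$r \ge 4$, then by Lemma~\ref{lem:quartic}(ii) any two subsets of size $3$
will do.
\end{proof}

\subsection{Chords with a given cross-ratio}
Let $F$ be a ternary quartic form over $\Q$ defining $W$. For $P,Q \in W$
we write
\[ F(uP + vQ) = uv(F_1 u^2 + F_2 uv + F_3 v^2), \]
where $F_1,F_2,F_3$ have bidegrees $(3,1),(2,2),(1,3)$ in $(P,Q)$. Then
\[ \lambda = F_1F_3/F_2^2 \]
is a $G$-invariant rational function on $W \times W$, defined over $\Q$.
It is a function of the cross-ratio of the four points in which the line
$PQ$ meets $W$. These points are distinct if $\lambda$ is defined and not
equal to $0$ or $1/4$. We also view $\lambda$ as a function on $Z(n,1)$.

The image of $(\infty,\infty)$ in $Z(n,1)$ is a singular point of type
$\frac1n(1,1)$. The exceptional curve $B$ of its minimal resolution is the
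projectivised tangent space to $X^2$ at $(\infty,\infty)$, so
$B \isom \PP^1$ over $\Q$. Let $\widetilde{Z}$ be a resolution of $Z(n,1)$
over $\Q$ on which $\lambda$ is a morphism, and let
\[ \widetilde{Z} \longrightarrow B_0 \longrightarrow \PP^1 \]
be the Stein factorisation of $\lambda$.

\begin{Proposition}
\label{prop:conic}
The map $B \to B_0$ has degree $2$. A general fibre $C$ of
$\widetilde{Z} \to B_0$ has genus $0$. The $G$-cover
$\widetilde{C} \to C$, obtained by normalising the inverse image of $C$ in
$X^2$, has exactly four branch points. Each point of $\widetilde{C}$ above
them has stabiliser of order $n$, and at least one of the two projections
$\widetilde{C} \to X$ maps it to a cusp and is unramified there.
\end{Proposition}

\begin{proof}
We begin with a local calculation along the diagonal
$\Delta \subset W \times W$. Take affine coordinates $(t,y)$ in which $W$
is locally a graph $y = \varphi(t)$. Let $P$ and $Q$ have parameters $t_1$
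and $t_2$, and let $y = \ell(t)$ be the line joining them. Then
\[ F(t,\ell(t),1) = (t-t_1)(t-t_2)\, q(t), \qquad
q(t) = q_0 + q_1 t + q_2 t^2, \]
where the $q_i$ are analytic in $t_1,t_2$. Substituting
$t = (ut_1 + vt_2)/(u+v)$ gives $F_i = -(t_1-t_2)^2 f_i$, with
\[ f_1 = q(t_1), \qquad f_2 = 2q_0 + q_1(t_1+t_2) + 2q_2t_1t_2, \qquad
f_3 = q(t_2). \]
So $\lambda$ is given by a pencil $\langle f_1f_3, f_2^2 \rangle$ in the
class $L = 4(K_1 + K_2 - \Delta)$, where $K_1$ and $K_2$ now come from the
factors of $W \times W$. Its base points are the pairs $(P,Q)$ for which
the line $PQ$ (the tangent line, if $P=Q$) has contact of order at least
$3$ at $P$ or at $Q$. By Lemma~\ref{lem:quartic} they are of two kinds.

(a) {\em The points $(c,c)$ with $c$ a cusp.} Here we may take
$\varphi(t) = t^{d+2} + \ldots$. Up to a unit, $q$ is the second divided
difference of $\varphi$ at $t,t_1,t_2$. Its leading term is therefore a
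non-zero multiple of the sum of all monomials of degree $d$ in
$t,t_1,t_2$. Up to a common scalar, the leading terms of the $f_i$ are as
follows.
\[ \begin{array}{c|ccc}
n & f_1 & f_2 & f_3 \\ \hline
7 & 2t_1 + t_2 & 3(t_1+t_2) & t_1 + 2t_2 \\
8 & 3t_1^2 + 2t_1t_2 + t_2^2 & 3(t_1+t_2)^2 & t_1^2 + 2t_1t_2 + 3t_2^2
\end{array} \]
The leading terms of $f_1f_3$ and $f_2^2$ are coprime. Hence $\lambda|_B$
has degree $2d$, and a general member of the pencil has an ordinary
$2d$-fold point at $(c,c)$, with no branch tangent to either axis.

(b) {\em If $n=7$, the $48$ points $(c,c')$ and $(c',c)$}, where $c'$ is
the residual point of intersection of $W$ with its tangent at a cusp $c$.
At $(c,c')$ we have $F_2 = 0$ and $F_3 \not= 0$. Moreover $F_1(c,Q)$ has a
simple zero at $Q = c'$, as it is the equation of the tangent line at $c$.
So a general member is smooth at $(c,c')$, and its first projection is
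unramified there. The points $(c',c)$ are symmetrical.

A general member is smooth away from the base points, and avoids the
remaining fixed points of non-trivial automorphisms in the image of $G$.
From $K_1 \cdot K_2 = 16$, $K_i \cdot \Delta = 4$ and $\Delta^2 = -4$ we
find $L \cdot (L + K_1 + K_2) = 288$. The normalisation of a general
member therefore has Euler number
\[ -288 + \frac{24}{d} \cdot 2d(2d-1) =
\begin{cases} -240 & \text{if } n=7, \\ -144 & \text{if } n = 8.
\end{cases} \]
It has $96$ or $48$ points above the base points.

Let $\widehat{C}$ be the pull back of this normalisation by the \'etale
map $X^2 \to W^2$ of degree $d^2$. It has Euler number $-240$ or $-576$,
and $96d$ points above the base points. Each of these has stabiliser of
order $n$ in $G$. This is clear in case (b). In case (a) the cusps of $X$
above $c$ have the same stabiliser, and it acts by the same character at
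each, since the covering group of $X \to W$ is central. So it acts by
scalars on the tangent space to $X^2$, and preserves each branch. All
other points of $\widehat{C}$ have trivial stabiliser.

Since $|G|/n = 24$, the map $\widehat{C} \to \widehat{C}/G$ has $4d$
branch points. By the Riemann--Hurwitz formula
\[ e(\widehat{C}/G) = \frac{e(\widehat{C})}{|G|}
+ 4d\left(1 - \frac1n\right) = 2d. \]
Now $\widehat{C}/G$ is a general fibre of $\lambda$ on $\widetilde{Z}$,
and its components all have the same genus. So there are $d$ components,
each of genus $0$. Thus $B_0 \to \PP^1$ has degree $d$, and $B \to B_0$
has degree $2$. The branch points are the points where the fibre meets the
inverse image of the singular locus of $Z(n,1)$. They are therefore shared
equally between the components, four to each.
\end{proof}

\section{K3 fibrations on $Y(7)$ and $Y(8)$}
\label{sec:K3}

We write $(P,Q,R)$ for a point of $X^3$. Forgetting $R$ gives a map
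$Y(n) \to Z(n,1)$, and hence a rational map from $Y(n)$ to $B_0$. With
notation as in Proposition~\ref{prop:conic}, its general fibre is
birational to $(\widetilde{C} \times X)/G$. This surface is fibred over
$C$, with general fibre $X$. Let $S_0 \to C$ be the relatively minimal
model of the fibration.

\subsection{The singular fibres}
We use the usual description of the fibres of an isotrivial fibration; see
for example \cite{Se}.

\begin{Lemma}
\label{lem:fibres}
We have $K_{S_0}^2 = -4d$. Each of the four singular fibres of $S_0$ has a
unique component $\Theta_2$ of multiplicity $2$. Each singular point of
type $\frac1n(1,1)$ on $(\widetilde{C} \times X)/G$ gives a component
$\Theta_1$ of multiplicity $1$. These are smooth rational curves. If they
lie in the same fibre then they meet at a single point, and
$\Theta_1 \cdot \Theta_2 = 2$.
\end{Lemma}

\begin{proof}
The fibres are smooth except above the four branch points. By
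Proposition~\ref{prop:conic}, above a branch point we may choose a point
of $\widetilde{C}$ whose stabiliser is generated by
$T = (\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix})$, and where
$T$ acts on the local coordinate by the same primitive $n$th root of unity
$\zeta$ as at $\infty \in X$.

The non-trivial powers of $T$ fix only cusps of $X$. We label the cusps by
the primitive vectors $\pm(a,c)$ mod $n$. Then $T$ fixes those with $c=0$,
and acts there by $\zeta^{1/a^2}$. If $n=7$ this gives three cusps, with
exponents $1,2,4$. If $n=8$ it gives two cusps, both with exponent $1$. In
that case $T^2$ also fixes the two cusps with $c=4$, which are swapped by
$T$. It acts there by $\zeta^2$, since the standard generator
$(\begin{smallmatrix} 5 & 1 \\ 0 & 5 \end{smallmatrix})$ of their
stabiliser has square $T^2$. Finally $T^4$ also fixes the four cusps with
$c = \pm 2$, which form a single $T$-orbit.

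The singular points on each fibre are therefore as in the following table.
For each we give the chain of curves in its minimal resolution, as pairs
(multiplicity in the fibre, self-intersection), and the amount by which
resolving it lowers $K^2$.
\[ \begin{array}{c|c|l|c}
n & \text{type} & \text{chain} & \text{drop in } K^2 \\ \hline
7 & \frac17(1,1) & (1,-7) & 25/7 \\
  & \frac17(1,4) & (2,-4),\ (1,-2) & 8/7 \\
  & \frac17(1,2) & (4,-2),\ (1,-4) & 8/7 \\ \hline
8 & \frac18(1,1) \text{ twice} & (1,-8) & 9/2 \text{ each} \\
  & \frac14(1,1) & (2,-4) & 1 \\
  & \frac12(1,1) & (4,-2) & 0
\end{array} \]
The first curve in each chain meets the central component
$X/\langle T \rangle = X_1(n) \isom \PP^1$, which has multiplicity $n$.
Since $1+2+4 = 7$ and $1+1+2+4=8$, the central component has
self-intersection $-1$. We contract it, and then contract the component of
multiplicity $4$, which has become a $(-1)$-curve. The remaining
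components have self-intersections $-5,-2,-2,-3$ if $n=7$, and $-6,-6,-2$
if $n=8$. So we have reached $S_0$. The first contraction makes $\Theta_1$
and $\Theta_2$ meet transversely, and the second makes them tangent.

We have $\deg K_{\widetilde{C}} = |G|(2 - 4/n)$ and $\deg K_X = 4d$. The
quotient $(\widetilde{C} \times X)/G$ therefore has $K^2 = 8d(2-4/n)$.
Allowing for the resolutions and the eight contractions,
\[ K_{S_0}^2 = \begin{cases}
\frac{80}{7} - 4 \cdot \frac{41}{7} + 8 = -4 & \text{if } n = 7, \\
24 - 4 \cdot 10 + 8 = -8 & \text{if } n = 8. \end{cases} \qedhere \]
\end{proof}

\subsection{The minimal model}

\begin{Proposition}
\label{prop:K3}
There is a birational morphism $\nu : S_0 \to S$ onto a K3 surface, which
contracts $4d$ disjoint sections of $S_0 \to C$ and nothing else. Among
them are the sections $\sigma_P$ and $\sigma_Q$ given by $R = P$ and
$R = Q$.
\end{Proposition}

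\begin{proof}
The form $\Omega$ of Lemma~\ref{lem:quartic} is regular on every smooth
projective model of $Y(n)$. By adjunction, $\Omega/d\lambda$ is a non-zero
regular $2$-form on $S_0$. Let $K$ be its divisor. On a general fibre
$\Phi \isom X$ of $S_0 \to C$, the divisor $K$ cuts out the inverse image
of the intersection of $W$ with the line $PQ$. This consists of $4d$
distinct points, including $P$ and $Q$.

Let $\nu : S_0 \to S$ be the map to the minimal model. Then $K_S$ is nef
and
\[ K_{S_0} = \nu^* K_S + E_1 + \ldots + E_s, \]
where the $E_i$ are the total transforms of the exceptional curves of the
successive blow ups. By Lemma~\ref{lem:fibres} we have
$s = K_S^2 + 4d \ge 4d$. Each $E_i$ contains a $(-1)$-curve, and there are
no $(-1)$-curves in the fibres of $S_0 \to C$. So $\Phi \cdot E_i \ge 1$.
On the other hand $\Phi \cdot K_{S_0} = 4d$ and
$\Phi \cdot \nu^* K_S \ge 0$. It follows that
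\[ s = 4d, \qquad K_S^2 = 0, \qquad \Phi \cdot E_i = 1, \qquad
\Phi \cdot \nu^* K_S = 0. \]
The class $\nu_* \Phi$ has self-intersection $4d > 0$ and is orthogonal to
$K_S$. By the Hodge index theorem $K_S$ is numerically trivial. It is also
effective, so $K_S = 0$ and $K = E_1 + \ldots + E_{4d}$.

If some $E_i$ were reducible then it would contain another $E_j$, and $K$
would have a multiple horizontal component. This contradicts the first
paragraph. So the $E_i$ are disjoint sections, and they include $\sigma_P$
and $\sigma_Q$. Finally $S$ contains the rational curves $\nu(\Theta_1)$,
so it is not an abelian surface. It is therefore a K3 surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kod}(ii)]
By Lemma~\ref{lem:quartic} and Proposition~\ref{prop:K3} it only remains
to show that the ratio $f$ of two non-zero $m$-canonical forms, on a
resolution of $Y(n)$, is constant. A K3 surface has only one
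$m$-canonical form up to scalars. So $f$ is constant on the general fibre
over $B_0$, and is algebraic over $\C(\lambda(P,Q))$. By symmetry it is
also algebraic over $\C(\lambda(P,R))$. The functions $\lambda(P,Q)$ and
$\lambda(P,R)$ are algebraically independent, since the first is
non-constant and only the second depends on $R$. Hence $f$ is constant.
\end{proof}

\section{Rational points}
\label{sec:pts}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\mathcal{K} = \Q(B)$. This is a rational function field over $\Q$,
and a quadratic extension of $\Q(B_0)$. We now let $C$ be the generic
fibre of $\widetilde{Z} \to B_0$, base changed to $\mathcal{K}$. The
results of Sections~\ref{sec:78} and~\ref{sec:K3} apply to it, after
choosing an embedding of $\mathcal{K}$ in $\C$. By uniqueness of the
minimal models, $S_0$, $S$ and $\nu$ are defined over $\mathcal{K}$. So
are $\sigma_P$ and $\sigma_Q$.

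The curve $B$ meets $C$ in two $\mathcal{K}$-rational points $b$ and $b'$.
Above each of them is a branch of $\widetilde{C}$ through
$(\infty,\infty)$, unramified over both factors. So on the fibre of
$(\widetilde{C} \times X)/G$ above $b$, the sections $R=P$ and $R=Q$ pass
through the same singular point, which has type $\frac1n(1,1)$. Let
$\Theta_1 \subset S_0$ be the corresponding component, and let $\Theta_2$
be the component of multiplicity $2$ in the same fibre. We define
$\Theta_1'$ in the same way above $b'$. Then $\sigma_P$ and $\sigma_Q$
both meet $\Theta_1$ and both meet $\Theta_1'$. All three components are
defined over $\mathcal{K}$, as each is singled out in its fibre either by
meeting $\sigma_P$ or by its multiplicity.

\medskip
\noindent
{\em A genus one fibration.} Put
\[ A = \nu(\Theta_1), \qquad N = \nu(\Theta_2), \qquad
M = \nu(\Theta_1'). \]
Since $\nu$ contracts disjoint sections, these are smooth rational curves
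on $S$, and so have self-intersection $-2$. No section meets $\Theta_2$.
By Lemma~\ref{lem:fibres} the curves $A$ and $N$ meet at a single point,
with $A \cdot N = 2$. Thus $A + N$ is reduced, connected and nef, with
self-intersection $0$. On a K3 surface such a divisor moves in a pencil of
curves of genus $1$; see \cite[Chapter 2, Proposition 3.10]{Hu}. We obtain
a genus one fibration $\pi : S \to \PP^1$ over $\mathcal{K}$, having $A+N$
as a fibre of Kodaira type III.

\medskip
\noindent
{\em A multisection.} The curve $M$ meets $A$ transversely at the distinct
points $\nu(\sigma_P)$ and $\nu(\sigma_Q)$, neither of which lies on $N$.
In particular $M$ is a multisection of $\pi$, say of degree $e$. It has a
$\mathcal{K}$-point, so $M \isom \PP^1$ over $\mathcal{K}$.

The branches of $M$ at these two points are local sections $s_1$ and $s_2$
of $\pi$. Taking $s_1$ as origin, the identity component of the special
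fibre of the N\'eron model is $A \setminus N \isom {\mathbb G}_a$. The
section $s_2$ specialises to a non-zero element of this group. Therefore
$s_2 - s_1$ has infinite order.

For $x \in M$ lying on a smooth fibre, let $M_x$ be the divisor of degree
$e$ cut out on that fibre by $M$, and let $\tau(x)$ be the divisor class
of $M_x - e \cdot x$. Then $\tau(s_1) - \tau(s_2) = e(s_2 - s_1)$. So
$\tau$ has infinite order at the generic point of $M$. The rational maps
\[ M \dashrightarrow S\,; \quad x \mapsto x + m\, \tau(x)
\qquad (m \in \Z) \]
are defined over $\mathcal{K}$. The union of their images meets the
generic fibre of $\pi$ in infinitely many points, and is therefore Zariski
dense in $S$.

\medskip
\noindent
{\em Specialisation.} The surface $S$ is birational to the generic fibre
of $Y(n) \dashrightarrow B_0$, base changed to $\mathcal{K}$. The field
$\mathcal{K}(M)$ is purely transcendental of degree $2$ over $\Q$.
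Discarding the maps above whose images lie in the exceptional locus of
this birational equivalence, we obtain rational maps
$\Aff^2 \dashrightarrow Y(n)$ over $\Q$ whose images together are Zariski
dense. Rational points are dense in each image, and so in $Y(n)$. The
second statement of the theorem follows by Lemma~\ref{lem:moduli}, since
$Y(n) \to (\PP^1)^3$ is finite and surjective.
\end{proof}

\begin{Remark}
When $n=7$ the construction gives more. We have
$K_{S_0} \cdot \Theta_1 = 3$, so exactly one of the other two sections
contracted by $\nu$ meets $\Theta_1$. Each of them is therefore defined
over $\mathcal{K}$. They correspond to the remaining points of $X$ on the
line $PQ$. So a Zariski dense set of our triples extend to quintuples of
directly $7$-congruent elliptic curves over $\Q$.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $n \le 6$. It is enough to know that, for infinitely many values
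of $j(E)$, the curve $E$ is $n$-congruent to curves with infinitely many
$j$-invariants. For $n = 3,4,5$ this holds because the relevant twist of
$X(n)$ has genus $0$ and a rational point. The case $n=2$ follows from the
case $n=4$, and the case $n=6$ is in \cite{RS}. For $n = 7,8$ and
$r \le 3$ we use Theorem~\ref{thm:dense}. For each $9 \le n \le 12$,
Fisher~\cite{Fmod} shows that $Z(n,1)$ is birational over $\Q$ to an
elliptic surface over $\PP^1$ with a section of infinite order. Its
rational points are therefore Zariski dense.

(ii) In all other cases every $Z(n;\kk)$ is of general type, by~\eqref{KS}
and Theorem~\ref{thm:kod}(i). There are only finitely many $\kk$, so
Lemma~\ref{lem:moduli} shows that $\Sigma(n,r)$ is not dense. Finally, if
the closure of $\Sigma(n,r)$ has dimension $s$, then its projection to
some $s$ of the coordinates is dominant, and so $\Sigma(n,s)$ is dense in
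$\Aff^s$.
\end{proof}

\end{document}
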